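\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newcommand{\waw}{\textsc{Weighted Approval Winner}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\title{\Large Selecting Pareto Optimal Committees in Polynomial Time:\\ How Much Proportionality Survives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ agents with approval preferences, we ask how proportional a Pareto optimal committee of size $k$ can be if it has to be found in polynomial time. We measure the loss by the factor $\beta$ by which a group must exceed the quota $n/k$ to be guaranteed a seat. It was recently shown that $\beta=1$ is NP-hard. We prove that every constant $\beta$ is NP-hard, already for justified representation. For compactly represented elections in which a weighted approval winner can be found efficiently, a class that includes matching elections, we determine the threshold: it is $(1+o(1))\ln k$. A polynomial-time algorithm achieves Pareto optimality and core stability with $\beta=\lceil\ln k\rceil+2$, whereas justified representation with $\beta=\ln k-O(\ln\ln k)$ is NP-hard to combine with Pareto optimality and requires exponentially many oracle calls. If the $m$ candidates are listed explicitly, we achieve $\beta=O(\log\log m)$.
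\end{abstract}

\section{Introduction}

A committee should be \emph{proportional}: a group of $n/k$ agents who agree on a candidate deserves one of the $k$ seats. It should also be \emph{Pareto optimal}: it should be impossible to make one agent happier without making another less happy. Proportional Approval Voting (PAV) meets both requirements, but is NP-hard to compute \cite{ABC17,AGG15}.

Boehmer, Brill, and Schmidt-Kraepelin \cite{BBS21} studied which of these guarantees are within reach when there are exponentially many candidates. In their \emph{matching elections}, the candidates are the matchings of the agents. They proved that PAV is tractable if approvals are bipartite or symmetric, and NP-hard in general. They also identified a single subroutine, \waw, that suffices to compute a core stable committee in any election in which candidates may be selected repeatedly. The resulting committee is only locally optimal for PAV, and it comes with no guarantee of Pareto optimality.

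Dong \cite{Dong26} recently showed that some loss is unavoidable: finding a Pareto optimal committee that provides justified representation is NP-hard. This leaves open how large the loss is. If a fast Pareto optimal rule could serve all groups of $1.01\,n/k$ agents, or even of $2n/k$ agents, the conflict would matter little. We show that no constant factor is achievable, and that in the framework of Boehmer et al.\ the optimal factor is $\ln k$, up to lower-order terms.

\subsection{Related Work}

Lackner and Skowron \cite{LS23} survey approval-based multiwinner voting. The proportionality axioms that we use are due to Aziz et al.\ \cite{ABC17}, and relaxing them by enlarging the quota is standard (see, e.g., \cite{JMW20}). Proportionality alone is now known to be tractable. Local search for PAV yields extended justified representation \cite{AEH18}, and it yields core stability if candidates may be repeated \cite{BGP24}. Becker, Greger, and Peters \cite{BGP26} recently gave a polynomial-time algorithm for core stability without repetitions.

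Testing Pareto optimality is coNP-complete \cite{AM20}. Becker et al.\ \cite{BBF26} study fractional Pareto optimality, which they characterize through weighted utilitarian welfare; our algorithms certify Pareto optimality by such weights. Two ways around the hardness of combining the two requirements have been explored. Sch\"unke \cite{Sch26} restricts the preference domain, and Peters, Vaish, and Yadav \cite{PVY26} relax efficiency. We keep exact Pareto optimality and unrestricted preferences, and relax the quota. To our knowledge, Dong's theorem is the only previous hardness result for this problem.

Our proofs use several known tools. The algorithms round the linear relaxation of PAV, which has been used to approximate the PAV score \cite{DMMS20}. One lower bound uses the partition systems from Feige's hardness proof for set cover \cite{Fei98}. The other turns a query bound into NP-hardness by list decoding, an idea of Dobzinski and Vondr\'ak \cite{DV12}.

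\subsection{Our Contributions}

\begin{table}
\centering\small
\begin{tabular}{lll}
\toprule
Elections & Polynomial time & NP-hard\\
\midrule
Compactly represented & $\lceil\ln k\rceil+2$ (Theorem \ref{thm:lnk}) & $\lfloor\ln k-3\ln\ln k\rfloor$ (Theorem \ref{thm:compact})\\
Explicit & also $O(\log\log m)$ (Theorem \ref{thm:loglog}) & every constant (Theorem \ref{thm:explicit})\\
\bottomrule
\end{tabular}
\caption{Values of $\beta$ for which a Pareto optimal committee providing $\beta$-JR can or cannot be computed. The first row concerns elections in which \waw{} is solvable in polynomial time. The algorithms provide $\beta$-EJR, and $\beta$-core stability in party-approval elections. Hardness was previously known for $\beta=1$ \cite{Dong26}.}
\label{tab:overview}
\end{table}

Table \ref{tab:overview} summarizes our results. In Section \ref{sec:alg}, we compute a Pareto optimal committee that loses a factor of $\lceil\ln k\rceil+2$ in the quota. The algorithm accesses the candidates only through \waw, so it applies to all matching elections. If the $m$ candidates are listed explicitly, a refinement loses only $O(\log\log m)$.

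In Section \ref{sec:compact}, we show that $\ln k$ is optimal, including the leading constant. The bound holds unconditionally for algorithms that use \waw{} as an oracle, even randomized ones, and it holds for all polynomial-time algorithms unless $\mathrm P=\mathrm{NP}$. In Section \ref{sec:explicit}, we prove that no constant factor is achievable in ordinary elections with an explicit list of candidates.

The lower bounds face an obstacle that is absent for $\beta=1$. For large $\beta$, about $k/\beta$ seats suffice for the relaxed axiom, and a rule may use all other seats to make its committee difficult to improve on. We therefore construct elections in which \emph{every} easily found committee that satisfies the axiom can be rebuilt more economically without hurting a single agent. Both constructions rest on two properties of monotone sets: they are positively correlated, and raising a monotone happiness function from $0$ to $1$ preserves its monotonicity.

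Results marked (\,$\bigstar$\,) are proved in the appendix.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$, and $\omega(S)=\sum_{a\in S}\omega(a)$ for a weight function $\omega$.

\subsection{Elections}

An election $(N,C,A,k)$ has a set $N$ of $n$ agents, a set $C$ of $m$ candidates, an approval set $A_a\subseteq C$ for each agent $a$, and a committee size $k$. The supporters of a candidate $c$ form the set $N_c$. In a \emph{party-approval election} \cite{BGP24}, a committee is a multiset of candidates. In a \emph{standard election}, it is a set, and $k\le m$. The happiness $h_a(W)$ counts the members of $W$ that $a$ approves, with multiplicity. A party-approval election becomes an equivalent standard election if each candidate is cloned $k$ times.

An election is \emph{explicit} if the input lists all candidates and approval sets. Standard elections are always explicit in this paper. Following \cite{BBS21}, party-approval elections may also be represented compactly. The problem \waw{} takes an election and weights $\omega\colon N\to\mathbb Q_{\ge0}$, and asks for a candidate $c$, together with $N_c$, that maximizes $\omega(N_c)$. For matching elections, it is solvable in $O(n^3)$ time \cite{BBS21}. Polynomial running times may depend polynomially on $n$ and $k$.

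\subsection{Axioms}

A committee $W'$ \emph{dominates} a committee $W$ of the same size if $h_a(W')\ge h_a(W)$ for all agents $a$, strictly for at least one. A committee is \emph{Pareto optimal} if no committee dominates it. Let $\beta\ge1$, and let $W$ have size $k$.

\paragraph{Justified Representation} $W$ provides \emph{$\beta$-JR} if each candidate has fewer than $\beta n/k$ supporters $a$ with $h_a(W)=0$.

\paragraph{Extended Justified Representation} $W$ provides \emph{$\beta$-EJR} if, for each $\ell\in[k]$, every group of at least $\beta\ell n/k$ agents who all approve the same $\ell$ candidates contains an agent $a$ with $h_a(W)\ge\ell$. In party-approval elections, the $\ell$ candidates may coincide.

\paragraph{Core Stability} $W$ is \emph{$\beta$-core stable} if, for each committee $W'$ of size $\ell\in[k]$, fewer than $\beta\ell n/k$ agents have $h_a(W')>h_a(W)$.

\medskip
Each axiom implies the preceding one, and $\beta=1$ gives the usual notions. Our algorithms establish the following condition, which for $\beta=1$ is called bounded PAV improvement \cite{GY26}. The argument is that of \cite{ABC17,BGP24}.

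\begin{observation}\label{obs:bpi}
Suppose that every candidate $c$ (in a standard election, every $c\notin W$) satisfies
\begin{equation}\label{eq:bpi}
\sum_{a\in N_c}\frac1{h_a(W)+1}<\beta\,\frac nk .
\end{equation}
Then $W$ provides $\beta$-EJR. In a party-approval election, $W$ is $\beta$-core stable.
\end{observation}

\begin{proof}
In a standard election, a group violating $\beta$-EJR has a common candidate outside $W$, and this candidate violates \eqref{eq:bpi}. In a party-approval election, the number of agents who prefer a committee $W'$ of size $\ell$ is at most $\sum_a h_a(W')/(h_a(W)+1)$. Summing \eqref{eq:bpi} over $W'$ shows that this is less than $\beta\ell n/k$.
\end{proof}

Both lower bounds use \emph{Harris' inequality} \cite{Har60}: under a product measure on a finite product of finite totally ordered sets, events $E_1,\dots,E_r$ that are all increasing, or all decreasing, satisfy $\Pr[\bigcap_iE_i]\ge\prod_i\Pr[E_i]$.

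\section{Computing Pareto Optimal and Proportional Committees}\label{sec:alg}

In this section, we first compute a pool of candidates from which every selection is Pareto optimal. We then select from this pool so as to obtain \eqref{eq:bpi}.

\subsection{A Pool of Candidates}

Consider the linear relaxation of PAV:
\begin{align*}
\text{maximize }\ &\sum_{a\in N}\sum_{j=1}^{k+1}\frac{y_{aj}}j\\
\text{subject to }\ &\sum_{j=1}^{k+1}y_{aj}\le\sum_{c\in A_a}x_c\quad(a\in N),\qquad \sum_{c\in C}x_c=k,\qquad x\ge0,\qquad 0\le y\le1 .
\end{align*}
For standard elections, we add the constraints $x\le1$. Given an optimal solution, let $g_a=\sum_{c\in A_a}x_c$. Let $W_0=\{c:x_c=1\}$ in a standard election and $W_0=\emptyset$ in a party-approval election. The \emph{pool} is $P=\{c:x_c>0\}\setminus W_0$. The number of remaining seats is $k'=k-|W_0|=\sum_{c\in P}x_c$.

\begin{lemma}\label{lem:pool}
An optimal solution with a pool of polynomial size can be computed in polynomial time, given an oracle for \waw. Every committee consisting of $W_0$ and $k'$ members of $P$ is Pareto optimal. Moreover,
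\begin{equation}\label{eq:frac}
\sum_{a\in N_c}\frac1{g_a+1}\le\frac nk\qquad\text{for all }c\notin W_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(a)\ge0$ be the dual variable of the constraint for agent $a$, and let $\theta$ be that of $\sum_cx_c=k$. For explicit elections, the program has polynomial size. For party-approval elections, the dual has polynomially many variables, and all but polynomially many of its constraints have the form $\omega(N_c)\le\theta$. These are separated by \waw, so the ellipsoid method finds an optimal primal solution of polynomial support \cite{GLS88}.

Fix an optimal dual solution. By complementary slackness, $\omega(N_c)\ge\theta$ if $x_c>0$, and $\omega(N_c)\le\theta$ if $c\notin W_0$. Likewise, $\omega(a)\ge1/j$ if $y_{aj}<1$, and $\omega(a)\le1/j$ if $y_{aj}>0$. An optimal solution fills $y_{a1},y_{a2},\dots$ in order, up to a total of $g_a$. Hence $\omega(a)\ge1/(g_a+1)$ and $\omega(a)g_a\le1$. It follows that
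\[
k\theta\le\sum_cx_c\,\omega(N_c)=\sum_a\omega(a)g_a\le n,
\]
which proves \eqref{eq:frac}. Finally, a committee of the stated form maximizes $\sum_a\omega(a)h_a(W)$. All weights are positive, so it is Pareto optimal.
\end{proof}

We start from $W=W_0$ and take at most $k'$ \emph{steps}, each of which adds a member of $P$. In a standard election, adding a candidate for the second time has no effect. Seats that are empty at the end are filled arbitrarily from $P$; in a standard election, this is possible because $|P|\ge k'$.

For an integer $\lambda\ge2$, define the \emph{deficit} of agent $a$ and the total deficit by
\[
d_a=\max\Big\{0,\ \frac1{h_a(W)+1}-\frac\lambda{g_a+1}\Big\},\qquad D=\sum_{a\in N}d_a .
\]
Deficits never increase as $W$ grows. With $X_c=\sum_{a\in N_c}d_a$, inequality \eqref{eq:frac} gives
\begin{equation}\label{eq:split}
\sum_{a\in N_c}\frac1{h_a(W)+1}\le\lambda\frac nk+X_c\qquad\text{for all }c\notin W_0 .
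\end{equation}
If $D=0$ initially, no steps are needed, so assume otherwise. A \emph{random step} adds $c\in P$ with probability $x_c/k'$.

\begin{lemma}\label{lem:drift}
We have $k'\ge\lambda$, and initially $D\le k'n/k$. A random step decreases $d_a$ in expectation by at least
\[
\frac1{k'}\max\Big\{(\lambda-1)d_a,\ \frac{(g_a+1)d_a^2}4\Big\}.
\]
The decrease of $D$ caused by adding a given candidate does not increase as $W$ grows.
\end{lemma}

\begin{proof}
Consider an agent with $d_a>0$. Put $t=h_a(W)+1$ and $z=(g_a+1)/t$. Then $z>\lambda$ and $d_a=(z-\lambda)/(tz)$. A random step increases her happiness with probability at least $(g_a-h_a(W))/k'=t(z-1)/k'$. In particular, $k'>\lambda-1$.

Such an increase lowers $d_a$ by $\min\{d_a,1/(t(t+1))\}$. This amount is nonincreasing in $t$, which proves the last statement. Since $t+1\le2t$, the expected decrease is at least
\[
\frac1{k'}\min\Big\{t(z-1)d_a,\frac{z-1}{2t}\Big\}\ \ge\ \frac{d_a}{k'}\cdot(z-1)\min\Big\{1,\frac z{2(z-\lambda)}\Big\}.
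\]
The factor multiplying $d_a/k'$ equals $z-1$ if $z\le2\lambda$, and it is always at least $(z-1)/2$. It is therefore at least $\lambda-1$, and also at least $z/4\ge(g_a+1)d_a/4$.

Lastly, $d_a\le(z-1)/z=(g_a-h_a(W))/(g_a+1)$. For $W=W_0$, summing over the agents and applying \eqref{eq:frac} gives
\[
D\le\sum_{c\in P}x_c\sum_{a\in N_c}\frac1{g_a+1}\le k'\,\frac nk.\qedhere
\]
\end{proof}

\subsection{Compactly Represented Elections}

A \emph{greedy step} adds a member of $P$ that decreases $D$ the most. By Lemma \ref{lem:drift}, it multiplies $D$ by at most $1-(\lambda-1)/k'$.

\begin{theorem}\label{thm:lnk}
Let $\beta=\lceil\ln k\rceil+2$. Given an oracle for \waw, a Pareto optimal committee providing $\beta$-EJR can be computed in polynomial time. In a party-approval election, this committee is $\beta$-core stable.
\end{theorem}

\begin{proof}
For $k=1$, select a candidate with the most supporters. Otherwise, set $\lambda=\lceil\ln k\rceil+1$ and take $k'$ greedy steps. Afterwards, $X_c\le D<ne^{-(\lambda-1)}\le n/k$ for all $c$. Now apply \eqref{eq:split}, Observation \ref{obs:bpi}, and Lemma \ref{lem:pool}.
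\end{proof}

\begin{corollary}
In every matching election, a Pareto optimal and $(\lceil\ln k\rceil+2)$-core stable committee of $k$ matchings can be computed in polynomial time.
\end{corollary}

\subsection{Explicit Elections}

The previous proof makes the total deficit small, although it suffices to make each $X_c$ small. If the candidates are listed, we can track these quantities separately, using pessimistic estimators \cite{Rag88}.

\begin{theorem}\label{thm:loglog}
For explicit elections with $m\ge3$ candidates, Theorem \ref{thm:lnk} also holds with $\beta=4\ln\ln m+73$.
\end{theorem}

\begin{proof}
Set $\lambda=\lceil4\ln\ln m\rceil+8$ and $r=\lfloor k'/3\rfloor$. Since $k'\ge\lambda\ge8$, we have $r\ge k'/4$. Let $X^*=64n/k$ and $\tau=X^*/\lceil\ln m\rceil$.

First take $2r$ greedy steps. After $r$ of them, $D\le k'n/(k\ln m)$. The best available decrease of $D$ never grows. Hence, after all $2r$ steps, no later step can decrease $D$ by more than $k'n/(rk\ln m)\le\tau$.

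We take $r$ further steps. Call $c\notin W_0$ \emph{active} while $X_c>X^*$. For an active candidate $c$, let $\Delta_c\in[0,\tau]$ be the decrease of $X_c$ in the next step, and put
\[
Z_c=\frac{\Delta_c}{2\tau}\Big(\frac{X^*}{X_c}\Big)^2\in\Big[0,\frac12\Big].
\]
For a random step, Lemma \ref{lem:drift}, the Cauchy--Schwarz inequality, and \eqref{eq:frac} give
\[
\E\Delta_c\ge\frac1{4k'}\sum_{a\in N_c}(g_a+1)d_a^2\ge\frac{kX_c^2}{4k'n},
\qquad\text{so}\qquad
\E Z_c\ge\frac{8\lceil\ln m\rceil}{k'}.
\]
Give each active candidate a value $\Phi_c$, which starts at $1$ and is multiplied by $1-Z_c$ in each step. Always add the member of $P$ that minimizes the new sum of these values over the currently active candidates. This does at least as well as a random step. After $r$ steps, the sum over the active candidates is thus at most $me^{-2\lceil\ln m\rceil}\le e^{-\lceil\ln m\rceil}$.

Suppose that $c$ is still active. Each step increased $1/X_c$ by at least $\Delta_c/X_c^2$, and $1/X_c$ stayed below $1/X^*$. So the $r$ values of $Z_c$ sum to less than $X^*/(2\tau)=\lceil\ln m\rceil/2$. Since $1-Z\ge e^{-2Z}$ on $[0,1/2]$, we get $\Phi_c>e^{-\lceil\ln m\rceil}$, a contradiction. Hence no candidate is active, and \eqref{eq:split} yields \eqref{eq:bpi} because $\lambda+64<\beta$.
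\end{proof}

\section{A Tight Lower Bound for Compactly Represented Elections}\label{sec:compact}

We now show that Theorem \ref{thm:lnk} is optimal up to an additive $O(\ln\ln k)$. In this section, all elections are party-approval elections, and we identify a candidate with its set of supporters.

\begin{theorem}\label{thm:compact}
Fix a sufficiently large $k$ and let $\beta=\lfloor\ln k-3\ln\ln k\rfloor$. Consider the task of finding a Pareto optimal committee of size $k$ that provides $\beta$-JR.
\begin{enumerate}
\item[(a)] Every randomized algorithm that accesses the candidates only through \waw{} and succeeds with probability at least $2/3$ needs $2^{\Omega(n)}$ oracle calls, for infinitely many $n$.
\item[(b)] If $k$ is prime, there is a class of compactly represented elections on which \waw{} is solvable in polynomial time and the task is NP-hard.
\end{enumerate}
\end{theorem}

We first construct \emph{public} candidates such that every $\beta$-JR committee of public candidates is wasteful when compared with a lottery. We then add \emph{hidden} candidates that turn this waste into a Pareto improvement, but that are optimal only for weights that reveal a secret key.

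\subsection{Public Candidates}

Let $p=\beta/k$, $\theta=1/\beta$, and $\gamma=1/k^2$. A \emph{type} is a vector $z\in\{0,\dots,k-1\}^R$, where $R$ is a sufficiently large constant depending on $k$. There are $L$ agents of each type, where $L$ is a multiple of $9k^2$, so $n=k^RL$. We regard sets of types and functions of types also as sets and functions of agents. The symbols $\mu$ and $\E$ refer to a uniformly random agent.

A \emph{down-set} is a possibly empty set of types that is closed under decreasing coordinates. A set $S\subseteq N$ is a \emph{public candidate} if it contains a down-set $Y$ with
\[
\mu(S)-\theta\mu(Y)\le p .
\]
Thus a candidate has a budget of $p$ and gets a discount on a down-set. A pair of functions $u,y\colon N\to\{0,\dots,k\}$ is \emph{admissible} if $y\le u$ and $y$ is a coordinatewise nonincreasing function of the type. Its cost is
\[
\cost(u,y)=\frac{\E u-\theta\,\E y}k .
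\]

\begin{lemma}\label{lem:waste}
Let $W$ be a committee of $k$ public candidates that provides $\beta$-JR, and let $u(a)=\max\{h_a(W),1\}$. There is an admissible pair $(u,y)$ with $\cost(u,y)\le p-\gamma$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_k$ be the members of $W$, with down-sets $Y_1,\dots,Y_k$. Put $y=\max\{\sum_i\one_{Y_i},1\}$. Then $(u,y)$ is admissible. Every set of $pn$ agents is a public candidate, so $\beta$-JR implies that fewer than $pn$ agents have happiness zero. Hence $\E u\le\sum_i\mu(S_i)+p$.

We have $\mu(Y_i)\le p/(1-\theta)\le(\beta+2)/k$. By Harris' inequality, the agents outside all $Y_i$ have measure at least $(1-(\beta+2)/k)^k$, which is at least $e^{-\beta-3}$ for large $k$. Hence $\E y\ge\sum_i\mu(Y_i)+e^{-\beta-3}$. For large $k$, we conclude that
\[
k\cdot\cost(u,y)\le kp+\frac\beta k-\frac{e^{-\beta-3}}\beta\le kp+\frac{\ln k-e^{-3}(\ln k)^2}k\le kp-\frac1k.\qedhere
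\]
\end{proof}

Conversely, every sufficiently cheap pair can be realized by a lottery over public candidates. The lottery essentially picks a random coordinate $r$ and selects the agents $a$ whose type has $z_r<u(a)$.

\begin{lemma}[$\bigstar$]\label{lem:lottery}
Let $(u,y)$ be admissible with $\cost(u,y)\le p-\gamma/3$. For all nonnegative weights $\omega$, some public candidate $S$ has $\omega(S)\ge\sum_a\omega(a)u(a)/k$.
\end{lemma}

\subsection{Hidden Candidates}

A \emph{key} is a function $\sigma\colon N\to\{0,\dots,k-1\}$. A set $S\subseteq N$ is a \emph{$\sigma$-hidden candidate} if there are $i\in[k]$ and a nonincreasing function $y$ from types to $\{0,\dots,k\}$ such that
\[
S\supseteq\{a:(\sigma(a)+i)\bmod k<y(a)\}\qquad\text{and}\qquad\mu(S)-\theta\,\frac{\E y}k\le p-\frac{2\gamma}3 .
\]
Let $\eps=\gamma/(6k)$. The key is \emph{balanced} on $Z\subseteq N$ if it takes each of its $k$ values on between $|Z|/k-\eps L$ and $|Z|/k+\eps L$ agents of $Z$. Given weights $\omega$, sort the agents of each type by nonincreasing weight, breaking ties in a fixed way. The $n$ nonempty final segments of these orders are the \emph{tails} of $\omega$.

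\begin{lemma}\label{lem:invisible}
If $\sigma$ is balanced on all tails of $\omega$, then no $\sigma$-hidden candidate has a larger weight than the best public candidate.
\end{lemma}

\begin{proof}
Let $S$ be $\sigma$-hidden, as witnessed by $i$ and $y$. We define a function $u$ separately on each type $z$. Let $f=y(z)/k$, and let $s$ be the number of agents of type $z$ in $S$. By balance, for every $t\in\{0,\dots,L\}$,
\begin{equation}\label{eq:tail}
S\text{ contains at least }(L-t)f-k\eps L\text{ of the last }L-t\text{ agents of type }z.
\end{equation}
Let $t^*$ be the least $t\in\{0,\dots,L\}$ with $t+(L-t)f\ge s+k\eps L$, or $L$ if there is none. Set $u=k$ on the first $t^*$ agents of type $z$ and $u=y(z)$ on the others.

The sum of $u/k$ over the type is $t^*+(L-t^*)f\le s+k\eps L+1$. For $t^*>0$ this follows from the choice of $t^*$, and for $t^*=0$ from \eqref{eq:tail}. Thus $\E u/k\le\mu(S)+k\eps+1/L\le\mu(S)+\gamma/3$. So $(u,y)$ is admissible and costs at most $p-\gamma/3$.

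Next, the sum of $u/k$ over the first $t$ agents of the type is at least the number of these agents in $S$. This is clear for $t\le t^*$. For $t>t^*$, the sum is at least $s+k\eps L-(L-t)f$, and \eqref{eq:tail} applies. The weights are nonnegative and sorted, so summation by parts gives $\omega(S)\le\sum_a\omega(a)u(a)/k$. Lemma \ref{lem:lottery} completes the proof.
\end{proof}

\begin{lemma}\label{lem:dominate}
Let $W$ and $u$ be as in Lemma \ref{lem:waste}. If $\sigma$ is balanced on the sets $u^{-1}(1),\dots,u^{-1}(k)$, then a committee of $\sigma$-hidden candidates dominates $W$.
\end{lemma}

\begin{proof}
For $i\in[k]$, let $S_i=\{a:(\sigma(a)+i)\bmod k<u(a)\}$. Agent $a$ lies in exactly $u(a)\ge h_a(W)$ of these sets. By balance,
\[
\mu(S_i)\le\frac{\E u}k+\frac{k^2\eps L}n\le\frac{\E u}k+\frac\gamma6 .
\]
With $y$ from Lemma \ref{lem:waste}, we obtain $\mu(S_i)-\theta\,\E y/k\le p-5\gamma/6$. So each $S_i$ is $\sigma$-hidden. Since $\mu(S_1)\le p+\theta<1$ and $1/n\le\gamma/6$, we can add one more agent to $S_1$ and keep it $\sigma$-hidden. This makes the improvement strict.
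\end{proof}

\subsection{Query Complexity and NP-Hardness}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
(a) Let $\mathcal E$ be the election with the public candidates only, and let $\mathcal E_\sigma$ also contain the $\sigma$-hidden ones. Fix an oracle for $\mathcal E$. The oracle for $\mathcal E_\sigma$ gives the same answer whenever that answer is still optimal.

Consider an algorithm that makes at most $Q$ calls, and fix random bits for which it succeeds on $\mathcal E$. The tails of its queries, and the sets $u^{-1}(j)$ for its output, form a family of at most $Qn+k$ sets. Choose $\sigma$ uniformly at random. By Hoeffding's inequality, $\sigma$ is unbalanced on one of these sets with probability at most
\[
(Qn+k)\cdot2k\exp(-2\eps^2n/k^{2R}).
\]
Otherwise, the algorithm runs identically on $\mathcal E_\sigma$ by Lemma \ref{lem:invisible}, and its output is dominated there by Lemma \ref{lem:dominate}. If the displayed bound is below $1/2$, the algorithm therefore fails on some $\mathcal E_\sigma$ with probability greater than $1/3$. Hence $Q=2^{\Omega(n)}$.

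(b) We use the following result on list decoding \cite{GS00}. For each fixed prime $k$ and $\eps'>0$, binary strings can be encoded in polynomial time as words over $\{0,\dots,k-1\}$, of a length $n$ polynomial in the length of the string, such that the following holds: given any word, all strings whose encodings agree with it in at least $(1/k+\eps')n$ positions can be listed in polynomial time. We take $\eps'=\eps/k^{R+1}$. By repeating the encoding and decoding each repetition separately, we may assume that $9k^{R+2}$ divides $n$. Encodings are then keys.

Suppose that a key is unbalanced on $Z$. Then some value $j$ occurs at least $|Z|/k+\eps L/k$ times in $Z$, and some value $j'$ occurs at least $(n-|Z|)/k$ times outside $Z$. The key thus agrees in at least $(1/k+\eps')n$ positions with the word that is $j$ on $Z$ and $j'$ elsewhere. So $k^2$ decodings produce a list containing all strings whose keys are unbalanced on $Z$.

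Let a Boolean formula $F$ represent the following election. Its candidates are the public candidates and, for each key $\sigma$ that encodes a satisfying assignment of $F$, the $\sigma$-hidden candidates.

To solve \waw, list the assignments whose keys are unbalanced on some tail of $\omega$, and keep those that satisfy $F$. By Lemma \ref{lem:invisible}, it suffices to optimize over the public candidates and the hidden candidates for these keys. There are only constantly many down-sets $Y$ and pairs $(i,y)$. For each choice, we seek a heaviest superset of a given set subject to a size bound, which can be done greedily.

Now let $W$ be a Pareto optimal committee providing $\beta$-JR. We can test whether its members are public by trying all down-sets. If one is not, then $F$ is satisfiable. Otherwise, list the assignments whose keys are unbalanced on some set $u^{-1}(j)$. By Lemma \ref{lem:dominate}, this list contains every satisfying assignment of $F$. In both cases, $W$ lets us decide satisfiability in polynomial time.
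\end{proof}

\section{Hardness for Explicit Elections}\label{sec:explicit}

In an explicit election, no candidate can be hidden, and Theorem \ref{thm:loglog} shows that this helps. Nevertheless, a constant factor remains out of reach.

\begin{theorem}\label{thm:explicit}
For every constant $\beta\ge1$, finding a Pareto optimal committee that provides $\beta$-JR is NP-hard, both in explicit party-approval elections and in standard elections.
\end{theorem}

By cloning, it suffices to treat party-approval elections, and we may assume that $\beta$ is an integer. We again give a discount on sets described by monotone formulas. What is hard to find is now a partition of the agents into discounted sets. Given such a partition, we improve a committee by removing one unit of happiness from almost every agent and supplying it through the partition instead.

The removal makes the formulas more complicated, and a rule may itself select candidates with complicated formulas. We therefore let the discount decrease slowly with the complexity of the formula, until it vanishes.

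\subsection{Monotone Formulas}

Fix integers $q\ge2$ and $\Lambda\ge1$ and a finite set $\Gamma$ of labels. A \emph{literal} is a pair $(\xi,j)\in\Gamma\times[q]$, with \emph{label} $\xi$ and \emph{position} $j$. It is true at a point $z\in[q]^\Gamma$ if $z_\xi=j$. A \emph{formula of level $t\ge0$} has the form
\[
(\xi,j)\wedge\Psi_1\wedge\dots\wedge\Psi_t,
\]
where each $\Psi_i$ is the disjunction of a sparse list of formulas of level less than $t$. The literal $(\xi,j)$ is the \emph{root} of the formula. A list is \emph{sparse} if it has at most $\Lambda q$ members and each label occurs in the roots of at most $\Lambda$ members. The empty disjunction is false. We write $\mu(\varphi)$ for the fraction of points that satisfy $\varphi$.

The $q$ literals of one label partition $[q]^\Gamma$, so Harris' inequality does not apply to formulas. For sparse lists, however, it holds approximately.

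\begin{lemma}[$\bigstar$]\label{lem:harris}
For all positive integers $T$, $\Lambda$, and $x$, there is a $q\ge2$ such that the following holds for every finite $\Gamma$. If $\varphi_1,\dots,\varphi_r$ is a sparse list of formulas of level less than $T$ with $\sum_i\mu(\varphi_i)\le x$, then a fraction of at least $e^{-2x-3}$ of the points satisfies none of them.
\end{lemma}

\subsection{The Construction}

An instance of \textsc{Label Cover} consists of a bipartite graph with sides $V$ and $V'$, alphabets $\Sigma$ and $\Gamma$, and a map $\pi_{vw}\colon\Sigma\to\Gamma$ for each edge $vw$ with $v\in V$ and $w\in V'$. A labeling $\alpha$ maps $V$ to $\Sigma$ and $V'$ to $\Gamma$. It satisfies $vw$ if $\pi_{vw}(\alpha(v))=\alpha(w)$. The \emph{value} of the instance is the largest fraction of edges that a labeling satisfies. For every $\delta>0$, it is NP-hard to distinguish value $1$ from value at most $\delta$, even if the graph is biregular and the degrees and alphabets depend only on $\delta$ \cite{ALM98,Raz98,Fei98}.

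We choose the constants in the following order:
\[
\rho=e^{-8\beta-3},\qquad T=\lceil64\beta/\rho\rceil,\qquad\eps=1/T,\qquad M=\beta/\eps^2,\qquad\Lambda=M/\eps .
\]
Take $q$ from Lemma \ref{lem:harris} with $x=4\beta$, and let $\delta=\eps/(2M^2q^4)$. Now consider an instance of \textsc{Label Cover} for this $\delta$.

\paragraph{Agents} A \emph{block} is a tuple $e=(w,v_1,\dots,v_q)$, where $w\in V'$ and $v_1,\dots,v_q$ are neighbors of $w$, not necessarily distinct. A \emph{slot} is a pair in $V\times[q]$, and $e$ is \emph{incident} to the $q$ slots $(v_j,j)$. By biregularity, each slot is incident to the same constant number $\Delta$ of blocks. The number of blocks is $b=|V|\Delta$.

Each block $e$ contains $B=q^{|\Gamma|}$ agents, one for each point of $[q]^\Gamma$. The \emph{mass} of a set $S$ of agents is $\mu(S)=|S|/B$, so each block has mass $1$. Let $s=\Delta/\eps$. By taking disjoint copies of the instance, we may assume that $b$ is a multiple of $s$ and exceeds any given constant. We set $k=\beta b/s$.

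\paragraph{Items} An item is a set of agents with a description and a cost. Each agent forms a \emph{singleton item}, whose cost is its mass $1/B$.

A \emph{regular item} has a slot $(v,j)$ and a letter $\alpha\in\Sigma$. It \emph{visits} the $\Delta$ blocks incident to its slot, and its literal in such a block $(w,v_1,\dots,v_q)$ is $(\pi_{vw}(\alpha),j)$. For some of the visited blocks, the item specifies a formula of level less than $T$ whose root is this literal. The agents of the block who satisfy the formula form a \emph{piece}, and the item is the union of its pieces. A piece $Y$ of level $t$ costs
\[
\Big(\frac12+\frac t{2T}\Big)\mu(Y).
\]
The item costs the sum of the costs of its pieces plus a \emph{fee} of $\eps\Delta/q$. Every item contains at most $\Delta B$ agents, costs at least half its mass, and costs at most $\Delta=\eps s$.

\paragraph{Candidates} A candidate is a collection of pairwise disjoint items of total cost at most $s$. It is approved by the agents in these items. There are $O(b)$ items, and their costs are bounded below by a positive constant. So all candidates can be listed in polynomial time.

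\subsection{Correctness}

Let $W$ be a committee of size $k$, and let $\mathcal I$ be the multiset of items in its members. The total cost of $\mathcal I$ is at most $ks=\beta b$, and its total mass is at most $2\beta b$.

A block is \emph{crowded} if more than $Mq$ items of $\mathcal I$ visit it. Because of the fees, there are at most $\beta bq/\eps$ visits in total, so at most $\eps b$ blocks are crowded. A block is \emph{colliding} if it is not crowded and two visiting items have literals with the same label and different positions. Colliding blocks can be counted in polynomial time. Hence Theorem \ref{thm:explicit} follows from the next two claims.

\begin{claim}
If more than $\eps b$ blocks are colliding, then the value of the instance exceeds $\delta$.
\end{claim}

\begin{proof}
For each slot $(v,j)$, independently choose $\alpha_j(v)$ uniformly among the letters of the items of $\mathcal I$ with this slot, or arbitrarily if there are none. In a colliding block $(w,v_1,\dots,v_q)$, with probability at least $(Mq)^{-2}$ there are $j\ne j'$ with
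\[
\pi_{v_jw}(\alpha_j(v_j))=\pi_{v_{j'}w}(\alpha_{j'}(v_{j'})).
\]
So for some outcome and some fixed $j\ne j'$, this equation holds in a fraction of at least $\eps/(M^2q^4)=2\delta$ of all blocks. Label each $v\in V$ with $\alpha_j(v)$. Label each $w\in V'$ with $\pi_{v'w}(\alpha_{j'}(v'))$ for a uniformly random neighbor $v'$. In a random block, $v_jw$ is a uniformly random edge and $v_{j'}$ is an independent random neighbor of $w$. The labeling thus satisfies an expected fraction of at least $2\delta$ of the edges.
\end{proof}

\begin{claim}
If the instance has value $1$, $W$ provides $\beta$-JR, and at most $\eps b$ blocks are colliding, then $W$ is not Pareto optimal.
\end{claim}

\begin{proof}
Every set of $sB=\beta n/k$ agents approves a common candidate made of singletons. Hence the agents with happiness zero have mass less than $s\le\eps b$.

Call an agent \emph{heavy} if $h_a(W)>\eps k/(\Delta B)$. The total happiness is at most $2ksB$, so the number of heavy agents is bounded by a constant. Call a block \emph{frozen} if it shares a slot with a block that contains a heavy agent, possibly itself. The number of frozen blocks is also bounded by a constant, so we may assume that it is at most $\eps b$. A block is \emph{good} if it is not crowded, colliding, or frozen. All but at most $3\eps b$ blocks are good.

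We turn $\mathcal I$ into a cheaper multiset $\mathcal I'$ and then distribute $\mathcal I'$ among $k$ candidates.

\emph{Step 1: Removing one unit of happiness.} Consider a good block $e$ and the pieces of $\mathcal I$ in it. Set aside those pieces whose root label occurs in the roots of more than $\Lambda$ pieces, and leave them unchanged. There are at most $Mq/\Lambda=\eps q$ such labels. Since $e$ is not colliding, each of them occurs with only one position. The union of the pieces set aside thus has mass at most $\eps$.

Let $Y_1,\dots,Y_r$ be the other pieces, in order of nondecreasing level. Their formulas $\varphi_1,\dots,\varphi_r$ form a sparse list. Replace each $Y_i$ by
\[
Y_i'=Y_i\cap(Y_1\cup\dots\cup Y_{i-1}),
\]
described by $\varphi_i\wedge(\varphi_1\vee\dots\vee\varphi_{i-1})$. This formula has the same root as $\varphi_i$, and its level is larger by one. If the level reaches $T$, we remove the piece from its item and add the agents of $Y_i'$ as singletons. In both cases, the cost per unit of mass grows by $\eps/2$.

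Let $Z_e=Y_1\cup\dots\cup Y_r$, and let $U_e$ consist of the other agents of $e$. Each agent in $Z_e$ has lost exactly one occurrence. For each agent in $U_e$ who has a singleton item in $\mathcal I$, delete one such item.

\emph{Step 2: Adding the partition.} Let $\alpha$ be a labeling that satisfies all edges. For each slot $(v,j)$ incident to a good block, add the regular item with this slot, the letter $\alpha(v)$, and a piece of level $0$ in every visited block. In a block $(w,v_1,\dots,v_q)$, the new pieces have the roots $(\alpha(w),j)$ for distinct $j$. They are therefore disjoint, and they cover the block if it is good.

Discard empty items and call the result $\mathcal I'$. Each agent $a$ lies in $h_a(W)$ or $h_a(W)+1$ items of $\mathcal I'$. By the definition of frozen blocks, no item containing a heavy agent has been changed or added.

\emph{Step 3: The cost decreases.} For a good block $e$, let $m_e=\sum_i\mu(Y_i)$, and let $o_e$ be the mass of its agents with happiness zero. The sets $Y_i\setminus Y_i'$ partition $Z_e$. So replacing the pieces changes the cost by at most $\eps m_e/2-\mu(Z_e)/2$. Deleting singletons saves at least $\mu(U_e)-\eps-o_e$. The new pieces in $e$ cost $1/2$. The change within $e$ is thus at most
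\[
\frac{\eps m_e}2+\eps+o_e-\frac{\mu(U_e)}2 .
\]
In each other block, the cost grows by at most $1/2$. The new fees total at most $q|V|\cdot\eps\Delta/q=\eps b$.

Since $\sum_em_e\le2\beta b$, at least $b/2-3\eps b\ge b/4$ good blocks have $m_e\le4\beta$. In each of them, $\mu(U_e)\ge\rho$ by Lemma \ref{lem:harris}. Using $\rho\ge64\beta\eps$, the total change is at most
\[
\eps\beta b+\eps b+\eps b+\frac{3\eps b}2+\eps b-\frac{\rho b}8\le-2\eps\beta b .
\]
Hence $\mathcal I'$ costs at most $(1-2\eps)ks$.

\emph{Step 4: Forming a committee.} Take one bin for each member of $W$, and put into it those items of that member that contain a heavy agent. Insert the other items of $\mathcal I'$ one at a time, keeping the items in each bin disjoint and of total cost at most $s$.

An item to be inserted has at most $\Delta B$ agents, each of whom lies in at most $\eps k/(\Delta B)$ other items. It is therefore disjoint from the contents of at least $(1-\eps)k$ bins. If it fit into none of these, each would already have cost more than $(1-\eps)s$. Their total cost would exceed $(1-2\eps)ks$, contrary to Step 3. So all items can be inserted.

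The bins are now $k$ candidates that make every agent at least as happy as $W$ does. Some bin has unused budget of at least $2\eps s\ge1/B$. Its mass is at most $2s<b$, so some agent does not belong to it. Adding that agent as a singleton yields a committee that dominates $W$.
\end{proof}

\section{Conclusion}

Pareto optimality and proportionality are compatible, and each is tractable alone. We showed that, unless $\mathrm P=\mathrm{NP}$, a polynomial-time Pareto optimal rule must sometimes ignore a cohesive group that exceeds the quota by an arbitrarily large factor. For elections with a tractable \waw{} problem, the best achievable factor is $(1+o(1))\ln k$.

Two questions remain open. First, we have not determined the growth rate for explicit elections, where the best factor is unbounded but at most $O(\log\log m)$. Second, our hard instances are not matching elections. The factor is $1$ for bipartite and for symmetric matching elections, because PAV is tractable there \cite{BBS21}. It would be interesting to know whether general matching elections admit a constant factor.

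\appendix

\section{Omitted Proof from Section \ref{sec:compact}}

\begin{proof}[Proof of Lemma \ref{lem:lottery}]
We construct a random public candidate that contains each agent $a$ with probability at least $u(a)/k$. The lemma then follows by taking expectations. Let $J=9k^2$ and $\eta=1/(2kJ)$, and write $z(a)$ for the type of $a$.

For $r\in[R]$, let
\[
S_r=\{a:z_r(a)<u(a)\},\qquad Y_r=\{a:z_r(a)<y(a)\}.
\]
Then $Y_r\subseteq S_r$, and $Y_r$ is a down-set because $y$ is nonincreasing. We have
\[
\mu(S_r)-\frac{\E u}k=\sum_{j=1}^{k-1}\E\Big[\one_{u=j}\Big(\one_{z_r<j}-\frac jk\Big)\Big].
\]
For fixed $j$, the $R$ functions $\one_{z_r<j}-j/k$ are orthogonal and have norm at most $1$. By Bessel's inequality, the squares of the $j$th summand add up to at most $1$ over all $r$. Hence the average of $|\mu(S_r)-\E u/k|$ over $r$ is at most $k/\sqrt R$. The same holds for $Y_r$ and $y$. Call $r$ \emph{good} if
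\[
\mu(S_r)-\theta\mu(Y_r)\le\cost(u,y)+\gamma/9 .
\]
By Markov's inequality, all but a fraction $\eta$ of the indices are good, provided that $R$ is large enough in terms of $k$ alone.

Call an agent \emph{typical} if, for each $j\in\{0,\dots,k\}$, a fraction of at least $j/k-\eta$ of the coordinates of her type are less than $j$. By the law of large numbers, the atypical agents have measure at most $\gamma/9$ for large $R$.

Partition $N$ into $J$ classes of measure $1/J=\gamma/9$. Choose a good index $r$ and a class independently and uniformly at random. Let $S$ be the union of $S_r$, the chosen class, and the atypical agents. Then $\mu(S)-\theta\mu(Y_r)\le\cost(u,y)+\gamma/3\le p$, so $S$ is public.

An agent who is atypical or has $u(a)=k$ always belongs to $S$. Any other agent belongs to $S_r$ with probability at least $u(a)/k-2\eta$. She therefore misses $S$ with probability at most
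\[
\Big(1-\frac{u(a)}k+2\eta\Big)\Big(1-\frac1J\Big)\le1-\frac{u(a)}k+2\eta-\frac1{kJ}=1-\frac{u(a)}k.\qedhere
\]
\end{proof}

\section{Omitted Proof from Section \ref{sec:explicit}}

\begin{proof}[Proof of Lemma \ref{lem:harris}]
Let $\mathbb P$ be the distribution of the truth values of the literals at a uniformly random point. Under $\mathbb P'$, let each literal be true with probability $1/q$, independently of all others. Put $\tau=\min\{e^{-2x-3},1/(8\Lambda^2)\}$. We first show that, for large $q$, the joint distributions of the truth values of $\varphi_1,\dots,\varphi_r$ under $\mathbb P$ and $\mathbb P'$ have total variation distance at most $\tau$.

\emph{Evaluating the formulas.} To \emph{open} a list means to query those roots of its members that have not been queried before. In round $0$, we open the given list. In round $i+1$, we consider each member with a true root of each list opened in round $i$, and open the lists of its disjunctions $\Psi_1,\dots,\Psi_t$. Levels decrease from round to round, so the procedure ends by round $T-1$. Its transcript determines the truth values of all $\varphi_i$.

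\emph{Few lists are opened.} Define
\[
L_0=1,\qquad K_i=2TL_i\Lambda/\tau,\qquad L_{i+1}=L_i(1+K_i\Lambda T).
\]
These numbers do not depend on $q$ or $\Gamma$. Under $\mathbb P'$, each query is answered ``true'' with probability $1/q$, independently of the past. By Markov's inequality, the first $L_i\Lambda q$ queries have more than $K_i$ true answers with probability at most $\tau/(2T)$. With probability at least $1-\tau/2$, this happens for no $i<T$.

In that case, at most $L_i$ lists are opened in rounds $0,\dots,i$, by induction on $i$. Indeed, these lists cause at most $L_i\Lambda q$ queries and reveal at most $K_i$ true literals. So each of them has at most $K_i\Lambda$ members with a true root, and each such member contributes at most $T$ lists to the next round.

Let $L=\lceil L_{T-1}\rceil$. Opening the first $L$ lists takes at most $L\Lambda q$ queries, of which at most $L\Lambda$ concern any one label. Under $\mathbb P'$, the probability that two of these queries have the same label and are both answered ``true'' is at most
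\[
L\Lambda q\cdot\frac1q\cdot\frac{L\Lambda}q=\frac{(L\Lambda)^2}q.
\]
Call a complete transcript \emph{tame} if it opens at most $L$ lists and has at most one true literal per label. Under $\mathbb P'$, the transcript is tame with probability at least $1-\tau/2-(L\Lambda)^2/q$.

\emph{Comparing the distributions.} Under both distributions, the probability of a tame transcript is a product over the labels. Suppose that $j_\xi$ literals with label $\xi$ were queried. If one of them is true, the factor under $\mathbb P$ is $1/q$, which is at least the factor under $\mathbb P'$. Otherwise, the factors are $1-j_\xi/q$ and $(1-1/q)^{j_\xi}\le1/(1+j_\xi/q)$, so their ratio is at least $1-j_\xi^2/q^2$. The ratio of the two probabilities is thus at least
\[
1-\sum_\xi\frac{j_\xi^2}{q^2}\ge1-\frac{(L\Lambda)^2}q .
\]
The total variation distance between the transcripts is therefore at most $\tau/2+2(L\Lambda)^2/q$. We choose $q\ge4(L\Lambda)^2/\tau$, so that it is at most $\tau$.

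\emph{Applying Harris' inequality.} Let $X$ be the number of true formulas among $\varphi_1,\dots,\varphi_r$, and write $\E$ and $\E'$ for expectations under $\mathbb P$ and $\mathbb P'$. By assumption, $\E X\le x$. The variable $X$ is at most the number of members with a true root. Under $\mathbb P'$, that number has mean at most $\Lambda$ and variance at most $\Lambda^2$, because the list is sparse. So $\E'X^2\le2\Lambda^2$. With $K=4\Lambda^2$, we obtain
\[
\E'X\le\E'\min\{X,K\}+\frac{\E'X^2}K\le\E X+K\tau+\frac12\le x+1 .
\]
Each $\varphi_i$ is an increasing function of the literals, and $\mathbb P'[\varphi_i]\le1/q\le1/2$. Harris' inequality gives
\[
\mathbb P'[X=0]\ge\prod_i\big(1-\mathbb P'[\varphi_i]\big)\ge e^{-2\E'X}\ge e^{-2x-2}.
\]
Hence $\mathbb P[X=0]\ge e^{-2x-2}-\tau\ge e^{-2x-3}$.
\end{proof}

\end{document}
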